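\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pde}{\textsc{pde}}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dx}{\partial_x}
\newcommand{\fn}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\sf Holistic finite differences attain the best possible
exponential accuracy for Burgers' equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately a finite difference model of grid
spacing~$h$ can forecast Burgers' equation. From the grid values at
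time~$t_0$, the least possible worst-case error over a fixed time
interval is $\exp[-(\pi^2+o(1))t_0/h^2]$. Stable, autonomous models
with finite stencils attain this accuracy, also for a generalised
Burgers' equation and every equation $u_t=u_{xx}+f(u,u_x)$ with
smooth~$f$. The estimates concern the original equation, at finite
amplitude, on the whole line. In contrast, every term-by-term
discretisation of Burgers' equation, even a pseudospectral one, has a
worst-case residual of at least $\exp(-C/h)$. We also find how the best
exponent depends upon the stencil width, to within a constant factor,
and give an explicit iteration that constructs models with error
$\exp(-c/h^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

We study how faithfully a finite difference model can follow a
nonlinear partial differential equation (\pde). The guiding example is
the generalised Burgers' equation
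\begin{equation}
 u_t+\alpha uu_x=u_{xx}-\beta u^3 ,
 \label{Eburg}
\end{equation}
which we treat as a member of the class
\begin{equation}
 u_t=u_{xx}+f(u,u_x),\qquad x\in\RR,\quad f\in C^\infty(\RR^2).
 \label{Epde}
\end{equation}
On the grid $x_j=jh$, a model of stencil width $2p+1$ is a system
\begin{equation}
 \dot U_j=G(U_{j-p},\ldots,U_{j+p}).
 \label{Emodel}
\end{equation}
A conventional~$G$ for~\eqref{Eburg} is assembled one term at a time.
It is therefore a polynomial of degree at most three, however wide the
stencil. Can a model built from the whole equation do substantially
better, and what is the limit?

Roberts~\cite{R99} introduced such \emph{holistic} models. He coupled
small elements with a strength~$\gamma$ and applied centre manifold
theory at $\gamma=0$, where the spectrum suggests that the model
becomes valid at the rate~$\pi^2/h^2$. However, the physical problem is
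$\gamma=1$, which the theory need not reach, and his evidence for
greater accuracy is numerical. Later couplings give consistency of any
fixed order as $h\to0$, for linear equations~\cite{R03} and for
reaction-diffusion equations~\cite{RMB}. Slow manifold theory now
covers general reaction-advection-diffusion equations, in a
neighbourhood of an uncoupled or linear base problem~\cite{JR,BR}.

Inertial manifolds offer another route. Foias \& Titi~\cite{FT}
parametrised them by nodal values to obtain exact difference schemes.
Kostianko \& Zelik~\cite{KZ} constructed inertial manifolds for scalar
periodic equations with advection. Kukavica~\cite{Ku} recently did so
for general second-order parabolic equations on the circle, using nodal
values. These reductions are exact on the manifold for all time. But
they couple all the unknowns and are tied to a fixed bounded domain.
Here we seek finite stencils, estimates independent of the domain, and
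sharp rates.

Fix any $M>0$. Call a solution of~\eqref{Epde} for $0\le t<t_*$
\emph{admissible} if it is smooth for $t>0$ and $|\dx^lu|\le M$ for
$l=0,1,2,3$. Solutions of every spatial period are included.
For~\eqref{Eburg} with $\beta\ge0$, the maximum principle and standard
parabolic estimates show that any initial field in $W^{3,\infty}(\RR)$
gives an admissible solution with $t_*=\infty$, for some~$M$. The
\emph{residual} of a model is
\[
 r_j(t)=u_t(x_j,t)-G\big(u(x_{j-p},t),\ldots,u(x_{j+p},t)\big).
\]

\begin{theorem}\label{Tmain}
For each $0<\mu<\pi^2$ there is $c=c(\mu)>0$ with the following
property. Given $f$ and $M,T,K>0$, put
\[
 E(t)=\left(1+\frac{\mu\min(t,T)}{cph^2}\right)^{-cp}.
\]
There are constants $C$ and~$p_0$ such that, whenever
$p_0\le p\le K/h^2$, there is a globally Lipschitz
$G:\RR^{2p+1}\to\RR$ for which the following hold.
\begin{enumerate}
\item[(a)] Every admissible solution has $|r_j(t)|\le CE(t)$ for all
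$j$ and $0<t<t_*$.
\item[(b)] For every admissible solution, every solution
of~\eqref{Emodel} in~$\ell^\infty$, and $0<t_0\le t<t_*$, the errors
$\Delta_j=U_j-u(x_j,\cdot)$ satisfy
\[
 \sup_j|\Delta_j(t)|\le\frac Ch\,e^{C\sqrt p\,(t-t_0)}
 \Big[E(t_0)+\sup_j|\Delta_j(t_0)|\Big].
\]
\item[(c)] There is $\tau=\tau(f,M,\mu)>0$ such that, if $T,K\le\tau$,
then $\lceil\log_2(1/E(T))\rceil$ steps of the explicit iteration of
Section~\ref{Siter} construct such a~$G$.
\end{enumerate}
\end{theorem}

In particular, the explicit models with $p=\lfloor\tau/h^2\rfloor$
forecast with error $\exp(-c'/h^2)$, for some $c'>0$, over any fixed
time interval starting at $t_0>0$. Burgers' equation shows how little
room there is for improvement.

\begin{theorem}\label{Tlow}
Consider~\eqref{Eburg} with $\alpha\ne0$ and $\beta=0$, and fix
$M,t_0>0$. There is~$C$ such that for $h\le1/2$ each of the following
holds for some admissible solution.
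\begin{enumerate}
\item[(a)] Any given method of forecasting from all the values
$u(x_j,t_0)$ errs in $u(0,t_0+h^2)$ by at least
$\exp(-\pi^2t_0/h^2-C/h)$.
\item[(b)] Any given~$G$ with $1\le p\le1/h^2$ has
$|r_0(t_0)|\ge(ph^2/C)^p$.
\item[(c)] Any given polynomial~$G$ of degree at most $d\ge1$, with any
stencil and any coefficients, has $|r_0(t_0)|\ge\exp(-Cd/h)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Csharp}
For the same equation, fix $0<t_0<t_1$ and start each model from
$U_j(t_0)=u(x_j,t_0)$. Then, with $u$ ranging over admissible solutions,
\[
 \lim_{h\to0}h^2\log\ \inf_{p,G}\ \sup_u\ \sup_{j,\;t_0\le t\le t_1}
 |U_j(t)-u(x_j,t)|=-\pi^2t_0 .
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{Tlow}(a). For the upper bound use
Theorem~\ref{Tmain}(b) with $T=t_0$ and $p=\lfloor K/h^2\rfloor$. The
prefactor is $e^{O(1/h)}$, and
$h^2\log E(t_0)\to-cK\log(1+\mu t_0/(cK))$. Let $K\to\infty$ and then
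$\mu\to\pi^2$.
\end{proof}

These results say three things about holistic discretisation:
\begin{itemize}
\item the rate $\pi^2/h^2$, estimated in~\cite{R99} from insulated
elements, is the sharp rate for the fully coupled nonlinear problem;
\item for $p_0\le p\le1/h^2$, the logarithm of the best residual is
within constant factors of $-p\log(2/(ph^2))$;
\item holistic models are provably more accurate than term-by-term
models. Already $p=\lceil1/h\rceil$ gives a residual of at most
$(Ch)^{c/h}$. For small~$h$ this beats every polynomial scheme of fixed
degree, including any fixed truncation of the series in~\cite{R99}.
\end{itemize}

Instead of insulating the elements, Section~\ref{Sgauss} views the
solution through a Gaussian window that widens into the past. Diffusion
then has a discrete spectrum without any change to the \pde, so no
homotopy parameter is needed. Sections~\ref{Sclose}--\ref{Siter}
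establish in turn the existence, relevance and construction of the
model. Section~\ref{Slow} proves the lower bounds.

\section{Gaussian elements separate slow from fast modes}
\label{Sgauss}

Fix $0<\eps<1/4$ such that $\theta^2(1-3\eps)\pi^2\ge\mu$, where
$\theta=1-\eps$, and put
\[
 N=\lfloor\eps p/2\rfloor,\qquad \eta=\theta\pi/\sqrt N,\qquad
 \sigma=h/\eta,\qquad c=(1-3\eps)\eps/8 .
\]
Since $h^2\le K/p_0$, increasing $p_0$ makes $N$ large and $h$ small.
We do so freely, and in particular assume $\eps N\ge6$ and
$h\le\min(1,\sigma)$. No constant~$C$ depends upon $p_0$, $p$ or~$h$.
In this section constants depend only upon~$\eps$, unless stated
otherwise.

By translation it suffices to treat the grid point $x=0$. For a
solution at time~$t$ introduce the classical similarity variables
\[
 V(s,y)=u\big(\sigma_sy,\ t-\tfrac12(\sigma_s^2-\sigma^2)\big),
 \qquad\sigma_s=\sigma e^s .
\]
Thus $s=0$ is the present and $s$ increases into the past. We look back
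as far as $s_t=\frac12\log(1+2\min(t,T)/\sigma^2)$. Write $S=s_T$, so
that $\sigma_S^2=\sigma^2+2T\le K+2T$. Then
\begin{equation}
 e^{-(1-3\eps)Ns_t}\le E(t).
 \label{EE}
\end{equation}
Indeed, the left side is at most $(1+\mu\min(t,T)/(\nu h^2))^{-\nu}$
with $\nu=(1-3\eps)N/2\ge cp$, and this expression decreases with~$\nu$.

With $F$ denoting $f(u,u_x)$ in the new variables, the \pde\ becomes
\[
 \partial_sV=\cN V-\sigma_s^2F,\qquad
 \cN=-\partial_y^2+y\partial_y .
\]
Let $\rho$ be the standard Gaussian density and $\|\cdot\|$ the norm of
$L^2(\rho\,dy)$. The orthonormal Hermite polynomials satisfy
$\cN H_k=kH_k$, $H_k'=\sqrt kH_{k-1}$ and
$yH_k=\sqrt{k+1}H_{k+1}+\sqrt kH_{k-1}$. Hence the Hermite coefficients
obey
\begin{equation}
 V_k(s)=e^{k(s-s')}V_k(s')+\int_s^{s'}e^{k(s-r)}\sigma_r^2F_k(r)\,dr,
 \qquad 0\le s,s'\le s_t .
 \label{Evar}
\end{equation}
Call polynomials of degree less than~$N$ \emph{slow}, and let $Q$
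project onto the \emph{fast} modes $k\ge N$.

For a function attached to the time~$s$ write
$\dx=\sigma_s^{-1}\partial_y$, and define
\[
 |V|_s^2=V_0^2+\sigma_s^{-2}V_1^2+\|\dx^2V\|^2,\qquad
 [F]_s^2=F_0^2+\|\dx F\|^2 .
\]
Since $\|\dx V\|^2\le\sigma_s^{-2}V_1^2+\sigma_s^2\|\dx^2V\|^2$ and
$\|V\|^2\le V_0^2+\sigma_s^2\|\dx V\|^2$, the norm $|V|_s$ is
equivalent to $\sum_{l\le2}\|\dx^lV\|$. The constants depend only upon
an upper bound for~$\sigma_S$.

\subsection{The grid resolves the slow modes}

At $s=0$ the grid points are $y=j\eta$. Let
$\Gamma g=(g(j\eta))_{|j|\le p}$ and $\rho_j=\eta\rho(j\eta)$, and
measure grid values by
\[
 \|U\|_0^2=\sum_{j=-p}^p\rho_jU_j^2,\qquad
 \|U\|_1^2=\|U\|_0^2+\sum_{j=-p}^{p-1}\rho_j
 \Big(\frac{U_{j+1}-U_j}h\Big)^2 .
\]
The formula for $H_k'$ gives, for slow~$P$ and $l\le2$,
\begin{equation}
 \|\dx P\|\le\frac\pi h\|P\|,\qquad
 \|\dx^lQg\|\le Ch\|\dx^{l+1}Qg\| .
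 \label{Ebern}
\end{equation}
Because $p\eta^2\le C$, the density~$\rho$ varies by a bounded factor
over each cell $|y-j\eta|\le\eta/2$ with $|j|\le p$. On a cell,
$\eta g(j\eta)^2\le\int g^2+2\eta\int|gg_y|$. Also
$\rho_0\ge N^{-1/2}/C$. Therefore
\begin{equation}
 \|\Gamma g\|_0^2\le C\big(\|g\|^2+h\|g\|\,\|\dx g\|\big),\qquad
 |g(0)|\le CN^{1/4}\|\Gamma g\|_0 .
 \label{Etrace}
\end{equation}

The number~$\pi$ enters through the next lemma, whose use of
Wirtinger's inequality follows Gr\"ochenig~\cite{Gr}.

\begin{lemma}\label{Lfit}
There is a unique slow polynomial $P=RU$ minimising
$\|U-\Gamma P\|_0$. The map~$R$ is linear, $R\Gamma P=P$ for slow~$P$,
and
\[
 \|RU\|\le C\|U\|_0,\qquad \|\dx RU\|\le C\|U\|_1 .
\]
\end{lemma}

\begin{proof}
For slow~$P$ let $\psi=\rho^{1/2}P$. The Hermite recurrences give
$\|\psi'\|_{L^2}\le\sqrt N\|P\|$ and $\|y\psi\|_{L^2}\le2\sqrt N\|P\|$.
Apply Wirtinger's inequality on each half cell. On the union of the
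cells, $\psi$ then differs in~$L^2$ from the step function with values
$\psi(j\eta)$ by at most $(\eta/\pi)\sqrt N\|P\|=\theta\|P\|$. Outside
the cells its norm is at most $2\sqrt N\|P\|/(p\eta)\le\eps\|P\|/2$.
Thus $\|P\|\le(2/\eps)\|\Gamma P\|_0$. As $\Gamma R$ is an orthogonal
projection, this proves all but the last claim.

Let $g$ be the piecewise linear interpolant of~$U$, constant beyond the
stencil, so that $\|\dx g\|\le C\|U\|_1$. Then $RU=(1-Q)g+R\Gamma Qg$.
By \eqref{Ebern} and~\eqref{Etrace}, $\|\Gamma Qg\|_0\le Ch\|\dx g\|$.
Hence $\|\dx RU\|\le\|\dx g\|+Ch^{-1}\|\Gamma Qg\|_0\le C\|U\|_1$.
\end{proof}

We also need a dissipative difference formula that is exact on the slow
modes. Appendix~\ref{Sapp} constructs one explicitly.

\begin{lemma}\label{LD}
For large~$N$ there is a formula $DU=h^{-2}\sum_{|j|\le p}d_jU_j$, with
$d_j=d_{-j}$, such that
\begin{enumerate}
\item[(i)] $D\Gamma P=\dx^2P(0)$ for slow~$P$;
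\item[(ii)] $\sum_j|d_j|e^{\eta^2j^2/4}\le C$;
\item[(iii)] $\sum_jd_j\cos j\kappa\le-\kappa^2/2$ for $|\kappa|\le\pi$.
\end{enumerate}
\end{lemma}

By~(ii), $|DU|\le CN^{1/4}h^{-2}\|U\|_0$ and $\sum_jj^2|d_j|\le CN$.

Given grid values~$U$ and a candidate~$z\in C^2$ for the fast part of
the field, define
\begin{equation}
 w=z+R(U-\Gamma z),\qquad \ell z=\dx^2z(0)-D\Gamma z .
 \label{Ew}
\end{equation}
For a true solution, the choices $U=\Gamma V(0)$ and $z=QV(0)$ give
$w=V(0)$ and the exact identity
\begin{equation}
 u_t(0,t)=DU+\ell z+f\big(w(0),\dx w(0)\big).
 \label{Eexact}
\end{equation}
The task is thus to express~$z$ in terms of~$U$. We measure~$z$ by
\[
 \fn z=\max_{l=0,1,2}h^{l-3}\big(\|\dx^lz\|+\|\Gamma\dx^lz\|_0\big).
\]
Lemma~\ref{Lfit}, \eqref{Ebern} and~\eqref{Etrace} show that
$\fn{R\Gamma z}\le C\fn z$. With the bound on~$D$, they give for
arbitrary $U$ and~$z$
\begin{equation}
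\begin{aligned}
 |w|_0&\le C\big(h^{-1}\|U\|_1+h\fn z\big),\\
 |\ell z|+|w(0)|+|\dx w(0)|&\le CN^{1/4}\big(\|U\|_1+h\fn z\big).
\end{aligned}
\label{Erec}
\end{equation}

\subsection{Diffusion damps the fast modes}

\begin{lemma}\label{Lfast}
Suppose $[F(r)]_r\le me^{(1-\eps)Nr}$ for $0\le r\le s$, and let $g$ be
attached to the time~$s$. Then the functions
\[
 z=\int_0^s\sigma_r^2e^{-r\cN}QF(r)\,dr,\qquad \zeta=e^{-s\cN}Qg,
\]
attached to time zero, satisfy $\fn z\le Cm$ and
$\fn\zeta\le Ce^{-(N-3)s}\|\dx^3g\|$.
\end{lemma}

\begin{proof}
Let $z^r$ be the integrand. For $l\le3$, using $\eps N\ge6$ and
$\sigma/\sqrt N\le h$,
\begin{align*}
 \|\dx^lz^r\|&\le m\sigma^{3-l}e^{3r}\sup_{k\ge N}k^{(l-1)/2}e^{-\eps kr}\\
 &\le Cmh^{3-l}N(Nr)^{-\max(l-1,0)/2}e^{-\eps Nr/4}.
\end{align*}
By~\eqref{Etrace}, $\fn{z^r}\le CmN\big(1+(Nr)^{-3/4}\big)e^{-\eps Nr/4}$,
whose integral is at most~$Cm$. The same argument on any bounded
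interval shows that the integral converges locally in~$C^2$. Comparing
Hermite coefficients gives $\|\dx^3\zeta\|\le e^{-(N-3)s}\|\dx^3g\|$.
Now \eqref{Ebern} and~\eqref{Etrace} bound~$\fn\zeta$.
\end{proof}

\section{The grid values determine their own evolution}
\label{Sclose}

Take two admissible solutions, $u$ at time~$t$ and $\tilde u$ at
time~$\tilde t$. In this section $V$ is the difference of their
rescaled histories, $s_*=\min(s_t,s_{\tilde t})$ and
$\bar E=E(t)+E(\tilde t)$. Constants may now depend upon $f,M,T,K$.

The key fact is that a difference which has recently decayed quickly
must always have done so, and hence is tiny.

\begin{lemma}\label{Lconv}
$\displaystyle m:=\sup_{0\le s\le s_*}e^{-(1-\eps)Ns}|V(s)|_s
\le C\big(|V(0)|_0+\bar E\big)$.
\end{lemma}

The proof uses logarithmic convexity~\cite{AN}, with a Gaussian weight
as in~\cite{Po} and a commutator as in~\cite{EKPV}. Advection would
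spoil the sharp rate. On a bounded domain one removes most of it by an
exponential multiplier~\cite{KZ}, but on the line that multiplier is
unbounded. We therefore remove only the rapidly varying part of the
advection.

\begin{proof}
Shift time so that the two present times agree. Then $v=u-\tilde u$
solves $v_t=v_{xx}+bv_x+b_0v$, where $b$ and~$b_0$ are smooth functions
of $(u,u_x,\tilde u,\tilde u_x)$. They are bounded, as are their first
two $x$-derivatives and~$b_t$.

Let $\chi$ be a smooth probability density of compact support, wide
enough that $\bar b=\chi*b$ has $|\bar b_x|\le\delta:=\eps/(3T)$. Let
$B$ be the convolution of~$b$ with the compactly supported function
$1_{x>0}-\int_{-\infty}^x\chi$. Then $B_x=b-\bar b$, and
$B,B_x,B_{xx},B_t$ are bounded. Hence the vector
$W=e^{B/2}(v,v_x,v_{xx})$ solves
\[
 W_t=W_{xx}+\bar bW_x+b_1W
\]
for a bounded matrix~$b_1$.

In the variables $(s,y)$ put $Z=\rho^{1/2}W$, $a=\sigma_s\bar b$ and
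$q=(y-a)^2/4$. Norms and inner products of~$Z$ are in unweighted~$L^2$,
so $\|Z(s)\|$ is comparable to~$|V(s)|_s$. For $s<s_*$, interior
parabolic regularity makes $Z$ a Schwartz function of~$y$. It satisfies
\[
 \partial_sZ=(\cH+\cA+\cB-\tfrac12)Z,\qquad
 \cH=-\partial_y^2+q,\qquad \cA=-a\partial_y-\tfrac12a_y ,
\]
where $\cB=a_y/2-a^2/4-\sigma_s^2b_1$ has norm at most~$C\sigma_s^2$.

Where $Z\ne0$ define $n=\langle\cH Z,Z\rangle/\|Z\|^2\ge0$ and
$X=(\cH-n)Z$. Since $\cA$ is skew and $X\perp Z$,
\[
 n'\|Z\|^2=\langle q_sZ,Z\rangle+2\langle\cH Z,\cA Z\rangle
 +2\|X\|^2+2\langle X,\cB Z\rangle .
\]
The last two terms sum to at least $-\|\cB Z\|^2/2$. Integration by
parts gives
\[
 2\langle\cH Z,\cA Z\rangle
 =\int\big(-2a_y|Z_y|^2-a_{yy}Z\cdot Z_y+aq_y|Z|^2\big)\,dy .
\]
From $a_s=a+ya_y-\sigma_s^3\bar b_t$ we obtain
\[
 q_s+aq_y=-2a_yq+\tfrac12(y-a)\big(\sigma_s^3\bar b_t-2aa_y\big).
\]
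Now $|a|\le C\sigma_s$, $|a_y|\le\delta\sigma_s^2$ and
$|a_{yy}|\le C\sigma_s^3$. Thus
\[
 n'\ge-\sigma_s^2\big(2\delta n+C\sqrt n+C\big)
 \ge-\sigma_s^2(3\delta n+C).
\]
The growth rate $\nu=(\log\|Z\|)'$ satisfies $|\nu-n|\le C$. So $Z$,
once non-zero, stays non-zero as $s$ increases. Since
$\int_0^S\sigma_s^2\,ds=T$, integration gives
\[
 \nu(r')\ge(1-\eps)\nu(r)-C\qquad\text{for }r'\ge r .
\]

Fix $s<s_*$ with $Z(s)\ne0$. If $\nu\le(1-\eps)N$ wherever it is
defined on $[0,s]$, then $\|Z(s)\|\le e^{(1-\eps)Ns}\|Z(0)\|$.
Otherwise $\nu\ge(1-\eps)^2N-C\ge(1-3\eps)N$ throughout $[s,s_*)$. As
$\|Z\|\le C$, this forces $\|Z(s)\|\le Ce^{-(1-3\eps)N(s_*-s)}$. In both
cases \eqref{EE} gives the claim.
\end{proof}

We now prove Theorem~\ref{Tmain}(a). Let $U^{u,t}$ be the values of
$u(\cdot,t)$ on the stencil, and $\Delta U=U^{u,t}-U^{\tilde u,\tilde t}$.
The difference~$F$ of the two nonlinearities has $[F]_s\le C|V|_s$.
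Hence \eqref{Evar}, Lemma~\ref{Lfast} and~\eqref{EE} give
$\fn{QV(0)}\le C(m+\bar E)$. Lemma~\ref{Lconv} and~\eqref{Erec} then
give
\[
 m\le C\big(h^{-1}\|\Delta U\|_1+hm+\bar E\big).
\]
For large~$p_0$ the term $Chm$ is absorbed on the left, and so
$h\fn{QV(0)}\le C(\|\Delta U\|_1+h\bar E)$. Put
$\Psi^{u,t}=u_t(0,t)-DU^{u,t}$. By \eqref{Eexact}, \eqref{Erec} and
$N^{1/4}h\le\sqrt K$,
\begin{equation}
 |\Psi^{u,t}-\Psi^{\tilde u,\tilde t}|\le
 \Lambda\|\Delta U\|_1+C_1\big(E(t)+E(\tilde t)\big),
 \qquad\Lambda=CN^{1/4}.
 \label{Epair}
\end{equation}

Adapting McShane's extension formula~\cite{Mc}, define
\begin{equation}
 G(U)=DU+\Psi(U),\qquad
 \Psi(U)=\inf_{u,t}\big\{\Psi^{u,t}+C_1E(t)+\Lambda\|U-U^{u,t}\|_1\big\},
 \label{EG}
\end{equation}
with the infimum over admissible solutions and positive times. (If
there are none, there is nothing to prove.) By~\eqref{Epair},
$|\Psi(U^{u,t})-\Psi^{u,t}|\le C_1E(t)$, which is the required bound on
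the residual. Also $\Psi$ is finite everywhere, and
\begin{equation}
 |\Psi(U)-\Psi(U')|\le CN^{1/4}\|U-U'\|_1 .
 \label{Elip}
\end{equation}

\section{Stability turns residuals into forecasts}
\label{Sstab}

We prove Theorem~\ref{Tmain}(b) for any $G=D+\Psi$ that satisfies
part~(a) and~\eqref{Elip}. Such a model is globally Lipschitz
on~$\ell^\infty$, so its solutions exist for all time.

Fix $j_0$, and put $\omega_j=\exp(-h|j-j_0|/\sqrt N)$,
$g_j=\omega_j\Delta_j$ and $(\nabla g)_j=(g_{j+1}-g_j)/h$. The
contribution of~$D$ to $\frac12\frac d{dt}\|g\|_{\ell^2}^2$ is, by
symmetry of the~$d_k$,
\[
 h^{-2}\sum_{j,k}d_k\cosh\Big(\log\frac{\omega_j}{\omega_{j+k}}\Big)
 g_jg_{j+k}\le-\tfrac12\|\nabla g\|_{\ell^2}^2+C\|g\|_{\ell^2}^2 .
\]
To see the inequality, note that $hp/\sqrt N\le C$, so the hyperbolic
cosine is $1+O(h^2k^2/N)$. Then use Lemma~\ref{LD}(iii) and
$\sum k^2|d_k|\le CN$.

The weights are comparable across a stencil, $\sum\rho_k\le C$, and
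$|\omega_j/\omega_{j+1}-1|\le Ch$. So by~\eqref{Elip} the contribution
of~$\Psi$ is at most
$CN^{1/4}\|g\|_{\ell^2}(\|g\|_{\ell^2}+\|\nabla g\|_{\ell^2})$. Young's
inequality gives
\[
 \frac d{dt}\|g\|_{\ell^2}^2\le C\sqrt N\|g\|_{\ell^2}^2
 +\sum_j\omega_j^2r_j^2 .
\]
Finally $\sum_j\omega_j^2\le C\sqrt N/h\le Ch^{-2}$, the function~$E$
is non-increasing, and $|\Delta_{j_0}|\le\|g\|_{\ell^2}$. Gronwall's
inequality proves part~(b).

When $\beta>0$ the theorem also applies at any fixed grid spacing,
uniformly over all bounded initial fields, however large. Comparison
gives $|u|\le(2\beta t)^{-1/2}$ for~\eqref{Eburg}. Put $a=h\sqrt p$.
Then $au(ax,a^2(t+1))$ again solves~\eqref{Eburg}, and by interior
estimates it is admissible with $M$ depending only upon $\alpha$
and~$\beta$. Apply Theorem~\ref{Tmain} with $\mu=T=K=1$ and
spacing~$p^{-1/2}$, and scale back. For every $h>0$ and $p\ge p_0$ this
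gives a model with
\[
 |r_j(t)|\le Ch^{-3}e^{-c'p}\qquad\text{for all }t\ge2ph^2 ,
\]
where $p_0,C,c'>0$ depend only upon $\alpha$ and~$\beta$.

\section{An iteration constructs the model}
\label{Siter}

Formula~\eqref{EG} is not an algorithm. To prove
Theorem~\ref{Tmain}(c) we reconstruct the subgrid history from~$U$ by a
Lyapunov--Perron iteration over a finite time, as Debussche \&
Temam~\cite{DT} did for approximate inertial manifolds. To cope with
advection, the division between forward and backward integration moves
with time. This is the counterpart of the convexified weights used in
Carleman estimates~\cite{KT}. Take $\tau\le1/3$, so that
$\sigma_S\le\sqrt{3\tau}\le1$.

First prepare the nonlinearity. With a bar now denoting clipping to
$[-M,M]$, let
\[
 f_0(v_0,v_1)=f(\bar v_0,\bar v_1),\qquad
 f_1(v_0,v_1,v_2)=f_u(\bar v_0,\bar v_1)\bar v_1
 +f_{u_x}(\bar v_0,\bar v_1)\bar v_2 .
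\]
At each~$s$, let $\cF(V)$ be the function with Gaussian mean
$\int f_0(V,\dx V)\rho\,dy$ and with derivative
$\dx\cF(V)=f_1(V,\dx V,\dx^2V)$. For an admissible solution this is the
true nonlinearity. In general
\[
 [\cF(V)-\cF(V')]_s\le L|V-V'|_s,\qquad[\cF(0)]_s\le L,\qquad L=L(f,M).
\]

Put $\lambda(s)=N(1-\eps-\eps e^{s-S})$ and $\hat k=\max(k-2,0)$. Start
from $V=0$ on $0\le s\le S$. One step of the iteration sets $F=\cF(V)$,
computes
\begin{equation}
 z=\int_0^S\sigma_r^2e^{-r\cN}QF(r)\,dr,\qquad w=z+R(U-\Gamma z),
 \label{Eit1}
\end{equation}
and replaces $V$ by
\begin{equation}
 V^+_k(s)=\begin{cases}
 \displaystyle\int_s^Se^{k(s-r)}\sigma_r^2F_k(r)\,dr,&\hat k>\lambda(s),\\[2ex]
 \displaystyle e^{ks}w_k-\int_0^se^{k(s-r)}\sigma_r^2F_k(r)\,dr,
 &\hat k\le\lambda(s).
 \end{cases}
 \label{Eit2}
\end{equation}
After the last step compute~\eqref{Eit1} once more, and define
\begin{equation}
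 G(U)=DU+\ell z+f_0\big(w(0),\dx w(0)\big).
 \label{EG2}
\end{equation}

\subsection{The iteration contracts}

Let $\phi(s)=\int_0^s\lambda$, which lies between $(1-2\eps)Ns$ and
$(1-\eps)Ns$. On bounded measurable histories use the norms
$\tn V=\sup_se^{-\phi(s)}|V(s)|_s$ and
$\tn F'=\sup_se^{-\phi(s)}[F(s)]_s$. We claim that the linear map
$(U,F)\mapsto V^+$ satisfies
\begin{equation}
 \tn{V^+}\le Ch^{-1}\|U\|_1+C\sigma_S\tn F',\qquad C=C(\eps).
 \label{Econtr}
\end{equation}

Observe that $e^{k(s-r)}|H_k|_s=e^{\hat k(s-r)}|H_k|_r$ and
$\sigma_r^2|H_k|_r\le\sigma_r(\hat k+1)^{1/2}[H_k]_r$. In both cases
of~\eqref{Eit2}, for $r$ in the range of integration,
\begin{equation}
 \hat k(s-r)+\phi(r)-\phi(s)=-|\hat k-\lambda(s)|\,|r-s|-J(s,r),
 \label{Eexp}
\end{equation}
where
\[
 J(s,r)=\eps Ne^{s-S}\big(e^{r-s}-1-(r-s)\big)
 \ge\tfrac14\eps Ne^{r-S}\min(|r-s|,1)^2 .
\]
The~$H_k$ are orthogonal in both norms, and
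$(\hat k+1)^{1/2}\le\sqrt N+|\hat k-\lambda(s)|^{1/2}$. So the integrals
in~\eqref{Eit2} contribute to $e^{-\phi(s)}|V^+(s)|_s$ at most
\[
 \sigma_S\tn F'\int_0^Se^{r-S}\big(\sqrt Ne^{-J(s,r)}+|r-s|^{-1/2}\big)\,dr .
\]
The second term has a bounded integral. For the first, where
$|r-s|\le1$ the factor $e^{r-S}$ is comparable to $e^{s-S}$, and a
Gaussian integral gives at most $Ce^{(s-S)/2}$. Where $|r-s|>1$ the
integrand is at most $Ce^{(r-S)/2}$, since $\xi e^{-\eps\xi^2/4}\le C$.
Thus the whole integral is at most~$C$.

The terms $e^{ks}w_k$ contribute at most~$|w|_0$, because
$\hat ks\le\lambda(s)s\le\phi(s)$. Lemma~\ref{Lfast} gives
$\fn z\le C\tn F'$. Now \eqref{Erec} and $h\le\sigma_S$
prove~\eqref{Econtr}.

Choose $\tau$ so that $CL\sqrt{3\tau}\le1/2$. Each step is then a
contraction with factor~$1/2$. Consequently every iterate, and also $z$
in the norm~$\fn\cdot$, is Lipschitz in~$U$ with constant $C/h$
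relative to~$\|\cdot\|_1$. By~\eqref{Erec}, $\Psi=G-D$
satisfies~\eqref{Elip}.

\subsection{True solutions are almost fixed}

Let $u$ be admissible and $U=U^{u,t}$. Let $V^*$ and~$F^*$ be its
rescaled history and nonlinearity, both set to zero for $s>s_t$.
By~\eqref{EE}, $e^{-\phi(s_t)}\le E(t)$, and so
$\tn{F^*-\cF(V^*)}'\le LE(t)$.

Apply \eqref{Eit1} and~\eqref{Eit2} to $(U,F^*)$, with intermediate
results $z^*$ and~$w^*$. By \eqref{Evar} and Lemma~\ref{Lfast},
$\fn{QV^*(0)-z^*}\le CE(t)$. Hence $|V^*(0)-w^*|_0\le CE(t)$
by~\eqref{Erec}. Again by~\eqref{Evar}, the output differs from~$V^*$
only through $V^*(0)-w^*$ and the terms $\pm e^{k(s-s_t)}V^*_k(s_t)$.
These terms occur when $\hat k>\lambda(s)$ and $s\le s_t$, or when
$\hat k\le\lambda(s)$ and $s>s_t$. In either case \eqref{Eexp} holds
with $r=s_t$, so their norm is at most
$e^{-\phi(s_t)}|V^*(s_t)|_{s_t}\le CE(t)$.

Thus one step of the iteration moves~$V^*$ by at most~$CE(t)$. Since
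$\tn{V^*}\le C$, the $i$th iterate is within $C2^{-i}+CE(t)$ of~$V^*$.
Once $2^{-i}\le E(T)$, the final~$z$ satisfies
$\fn{z-QV^*(0)}\le CE(t)$. Compare \eqref{EG2} with~\eqref{Eexact}
using~\eqref{Erec} to get $|r_0(t)|\le CN^{1/4}hE(t)\le CE(t)$.
Together with Section~\ref{Sstab}, this completes the proof of
Theorem~\ref{Tmain}.

\section{Exact solutions limit the accuracy of any model}
\label{Slow}

We prove Theorem~\ref{Tlow} with the Cole--Hopf solutions
\[
 u=-\frac2\alpha\frac{\varphi_x}\varphi,\qquad
 \varphi=1+\psi,\qquad\psi_t=\psi_{xx}.
\]
There is $\delta=\delta(\alpha,M)\in(0,1/2]$ such that $u$ is
admissible whenever $|\dx^l\psi|\le\delta$ at $t=0$ for $l\le4$.

\subsection{Some solutions are invisible on the grid}

For part~(a) let $k_\pm=\pi/h\pm1$ and
$a=\delta k_+^{-3}e^{-k_+^2t_0}$. Take $\psi$ of mean zero with
\[
 \psi_x=\tfrac a2\big[e^{-k_-^2(t-t_0)}\cos k_-x
 -e^{-k_+^2(t-t_0)}\cos k_+x\big].
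\]
This solution is admissible. At time~$t_0$ we have
$\psi_x=a\sin(\pi x/h)\sin x$, so its grid values are those of the zero
solution. But $|u(0,t_0+h^2)|\ge ah/C$. Any forecast errs by at least
half this amount on one of the two solutions.

For part~(b) let $k=p^{-1/2}$ and take $\psi$ of mean zero with
$\psi_x(x,t_0)=ag(x)$, where
\[
 g(x)=\cos\big((p+2)kx\big)\prod_{j=0}^p(\cos kx-\cos kjh).
\]
The wavenumbers of~$g$ have modulus between $k$ and
$(2p+3)k\le5\sqrt p$, and the moduli of its Fourier coefficients sum to
at most~$2^{p+1}$. So $a=C^{-p}$ gives an admissible solution. At
time~$t_0$ it vanishes on the stencil, and
$u_t(0,t_0)=-2ag''(0)/(\alpha\varphi(0,t_0))$. As $kph\le1$,
\[
 |g''(0)|=k^2\prod_{j=1}^p(1-\cos kjh)
 \ge k^2\Big(\frac{2k^2h^2}{\pi^2}\Big)^p(p!)^2
 \ge\frac1p\Big(\frac{2ph^2}{\pi^2e^2}\Big)^p .
\]
The single number $G(0,\ldots,0)$ must approximate both this
$u_t(0,t_0)$ and zero, which proves~(b).

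\subsection{Polynomial models miss a pole}

For part~(c) we find a family of solutions along which $u_t$ has a pole
while all the grid values stay regular. Let $m=\lceil1/h\rceil$ and
$k=2\pi/(mh)\in[\pi,2\pi]$. At time~$t_0$ take
\[
 \varphi(x)=1-(1-\xi)\cos kx+\xi a\sin kx .
\]
Fix $a\in(0,1/2)$, independent of~$h$, so small that these solutions
are admissible for all $\xi$ in $I=[1-a,1]$. Since
$\varphi_t=k^2(1-\varphi)$, we have
$u_t=2k^2\varphi_x/(\alpha\varphi^2)$. Therefore
\[
 u(0,t_0)=-\frac{2ak}\alpha,\qquad u_t(0,t_0)=\frac{2ak^3}{\alpha\xi}.
\]
The grid values have period~$m$ in~$j$. For $0<j<m$ each is a ratio of
affine functions of~$\xi$, with denominator~$\varphi(x_j)$. Put
$\Pi(\xi)=\prod_{j=1}^{m-1}\varphi(x_j)$. If $G$ has degree at
most~$d$, then
\[
 Y(\xi)=\xi\,\Pi(\xi)^d\,r_0(t_0)
\]
is a polynomial in~$\xi$ of degree at most $(m-1)d+1\le md$. Whatever
the coefficients of~$G$,
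\[
 Y(0)=\frac{2ak^3}\alpha\Pi(0)^d,\qquad
 \Pi(0)=\prod_{j=1}^{m-1}\Big(1-\cos\frac{2\pi j}m\Big)=m^22^{1-m}.
\]
Chebyshev's bound for a polynomial outside an interval gives
$|Y(0)|\le(4/a)^{md}\max_I|Y|$. On~$I$ we have $|\Pi|\le2^m$. Hence
\[
 \max_{\xi\in I}|r_0(t_0)|\ge\frac{2ak^3}{|\alpha|}
 \Big(\frac a{16}\Big)^{md}\ge e^{-Cd/h}.
\]
This proves~(c). The argument needs only that $G$ be polynomial on
$m$-periodic data, so it covers non-local and pseudospectral schemes.

The bound passes from residuals to forecasts for any polynomial model
whose Lipschitz constant $\Lambda\ge1$, in the maximum norm on
$|U_j|\le M+1$, is $e^{O(1/h)}$. Suppose its errors start from zero and
remain at most $\epsilon\le1$ for a time $t'\le1$. Integrating the
equation for~$\Delta_0$ gives
$t'|r_0(t_0)|\le2\Lambda\epsilon+C\Lambda t'^2$. The choice
$t'=e^{-C'd/h}$ with $C'$ large yields $\epsilon\ge e^{-C''d/h}$.

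\section{Conclusion}

Letting the \pde\ determine the subgrid field changes the attainable
accuracy of a discretisation of Burgers' equation. Polynomial models of
fixed degree cannot improve upon $\exp(-C/h)$ (\S\ref{Slow}). Holistic
models reach $\exp[-(\pi^2+o(1))t_0/h^2]$
(\S\S\ref{Sclose}--\ref{Sstab}), and no method using only the grid
values at time~$t_0$ has a better leading exponent. The proofs need no
artificial boundaries, small amplitude or bounded domain.

The results have limits. The gain lies in wide stencils: at fixed~$p$
our bound has order~$h^{2cp}$, whereas classical formulae have
order~$h^{2p}$, which Theorem~\ref{Tlow}(b) shows to be optimal. The
explicit iteration (\S\ref{Siter}) gives error $\exp(-c'/h^2)$, but for
the sharp constant at general~$t_0$ we use the infimum~\eqref{EG}. Each
evaluation of~\eqref{EG2} involves nested integrals, and we make no
claim about computational cost. Nor do we decide whether the series
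in~$\gamma$ of~\cite{R99} converges. Efficient evaluation, physical
boundaries and higher dimensions are left for further research.

\appendix
\section{A contour integral provides the linear stencil}
\label{Sapp}

We prove Lemma~\ref{LD} by correcting the sinc--Gauss formula
\[
 D_0U=\sum_{0<|j|\le p}\frac{2(-1)^{j+1}}{j^2}e^{-\eta^2j^2/2}(U_j-U_0).
\]
Its error is estimated by residues, in the manner of Schmeisser \&
Stenger~\cite{SS}. For slow~$P$ put $\cE P=\eta^2P''(0)-D_0\Gamma P$
and $g(\xi)=(P(\eta\xi)-P(0))e^{-\eta^2\xi^2/2}$. Then
\[
 \cE P=\frac1{\mathrm i}\oint\frac{g(\xi)}{\xi^2\sin\pi\xi}\,d\xi
\]
around the rectangle $|\Re\xi|\le p+\frac12$,
$|\Im\xi|\le\eps\sqrt N/\eta$.

Mehler's formula gives, for $0<r<1$ and real $a,b$,
\[
 \sum_{k\ge0}r^k|H_k(a+\mathrm ib)|^2=(1-r^2)^{-1/2}
 \exp\Big(\frac{ra^2}{1+r}+\frac{rb^2}{1-r}\Big).
\]
With $r=e^{-\eps}$, the Cauchy--Schwarz inequality yields
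\[
 |P(a+\mathrm ib)|\le C\|P\|\exp\big(\eps N/2+a^2/4+b^2/(2\eps)\big).
\]
So on the rectangle, with $a=\eta\Re\xi$,
\[
 |g(\xi)|\le C\|P\|\exp\big(\eps N+\eps^2N/2-a^2/4\big).
\]
On the horizontal sides $|\sin\pi\xi|\ge\sinh(\eps N/\theta)$, and
$1/\theta\ge1+\eps$. On the vertical sides $|\sin\pi\xi|\ge1$ and
$a^2/4\ge p^2/N\ge N$. Therefore $|\cE P|\le Ce^{-\eps^2N/2}\|P\|$.

Define
\[
 h^2D=D_0+\cE R .
\]
This formula is symmetric, and (i) holds because $R\Gamma P=P$. By
Lemma~\ref{Lfit}, the $j$th coefficient of~$\cE R$ is at most
$Ce^{-\eps^2N/2}e^{-\eta^2j^2/4}$ in modulus. With the explicit
coefficients of~$D_0$ and $p\le CN$, this gives~(ii).

For~(iii), the coefficients of~$\cE R$ sum to zero, so its symbol is
$O(\kappa^2p^3e^{-\eps^2N/2})$. Extending the sum in~$D_0$ to all~$j$
changes its symbol by at most $\kappa^2\sum_{|j|>p}e^{-\eta^2j^2/2}$.
Both quantities are $o(1)\kappa^2$ as $N\to\infty$. The $2\pi$-periodic
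extension of~$\kappa^2$ from $[-\pi,\pi]$ is
\[
 A(\kappa)=\frac{\pi^2}3+4\sum_{j\ge1}\frac{(-1)^j}{j^2}\cos j\kappa .
\]
Hence the extended formula has symbol $A_\eta(0)-A_\eta(\kappa)$, where
$A_\eta$ is the convolution of~$A$ with a Gaussian of
variance~$\eta^2$. As $\eta\to0$, $A_\eta\to A$ uniformly, and
$A_\eta''\to2$ uniformly on $|\kappa|\le\pi/2$. Since $A_\eta$ is even,
$(A_\eta(\kappa)-A_\eta(0))/\kappa^2\to1$ uniformly on
$0<|\kappa|\le\pi$. This proves~(iii) for large~$N$.

\addcontentsline{toc}{section}{\refname}
\end{document}
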